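\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\BIM}{\mathsf{BIM}}
\newcommand{\MP}{\mathsf{MP}_1}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\OI}{\mathbf{OI}([0,1])}
\newcommand{\OIC}{\mathbf{OIC}}
\newcommand{\Can}{\mathbf{Cantor}}
\newcommand{\Bai}{\mathbf{Baire}}
\newcommand{\Sg}{\mathbf{\Sigma}^0_1\mbox{-}}
\newcommand{\Dl}{\mathbf{\Delta}^0_1\mbox{-}}
\newcommand{\Co}{\mathbf{\Pi}^1_1\mbox{-}}
\newcommand{\SDC}{\Sigma^1_1\mbox{-}\mathsf{DC}_0}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nil}{\langle\;\rangle}
\DeclareMathOperator{\cl}{cl}
\title[Bar Induction and the theorems of Cantor and Baire]{The Principle of Bar Induction\\ and the Theorems of Cantor and Baire}
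\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Veldman found many equivalents of the Fan Theorem, of Open Induction on $[0,1]$ and of the Approximate-Fan Theorem. We treat the principle from which all three derive. Brouwer's Bar Induction is equivalent to a form of Cantor's theorem on perfect sets, and to a form of Baire's category theorem for closed sets of reals. For enumerable bars, it is Open Induction with a case distinction between rationals and irrationals. We determine the first-countable regular spaces over which Bar Induction is valid. We also show that it does not follow from Open Induction and all true covering principles of the Fan and Ramsey type, even with continuity and dependent choice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Brouwer's principle of Bar Induction stands behind the compactness theorems of intuitionistic analysis. It yields the Fan Theorem, Coquand's Principle of Open Induction \cite{coquand}, and the Approximate-Fan Theorem. W.~Veldman \cite{fan, V} has matched each of these consequences with familiar theorems: those of Heine and Borel, of Dedekind, of Bolzano and Weierstrass, of Ascoli and of Ramsey. Bar Induction itself is left at the top of his picture. Its restriction to enumerable bars is recovered from the other principles only with the help of Markov's Principle, which the intuitionist rejects.

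So two questions arise. \emph{Which theorems about the continuum need Bar Induction in full? Could some sufficiently strong theorem of the Fan or Ramsey type replace it?} We answer both.

The equivalents of Bar Induction that we know from the literature stay close to its formulation. They concern transfinite induction \cite{HK}, the spatiality of formal Baire space \cite{FG}, or the inductive generation of continuous functions on Baire space \cite{kawai}. We shall see that Bar Induction, for arbitrary bars, is equivalent to the following statement.

\begin{quote}
\emph{Let $\cH$ be an open set of reals containing every irrational number. Suppose that a point belongs to $\cH$ as soon as one of its punctured neighbourhoods is included in $\cH$. Then $\cH$ is the whole line.}
\end{quote}

Classically, this says that a non-empty closed set of rationals has an isolated point, a case of Cantor's theorem that perfect sets are uncountable. Baire's category theorem for closed sets, expressed in the same way, is a second equivalent. No continuity principle, countable choice or Markov's Principle is needed for these equivalences. For enumerable bars there is a further one: Bar Induction amounts to the permission to consider only rational and irrational points in a proof by Open Induction.

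The same theorems govern the models. Bar Induction is valid over a first-countable regular space $X$ exactly when every closed subspace of $X$ is a Baire space.

The answer to the second question is no. We describe a class of \emph{covering principles}, containing the Fan Theorem, the Almost-Fan Theorem and the Intuitionistic Ramsey Theorem, and assume \emph{all} its classically true members at once. We add dependent choice, Open Induction for arbitrary open sets, and either continuous choice or the Continuity Principle with Kripke's Schema. Bar Induction may still fail, even for a decidable bar.

There is also a consequence for classical reverse mathematics. For closed subsets of complete separable metric spaces, Baire's theorem is equivalent to $\Sigma^1_1$ dependent choice.

\subsection{The contents of the paper}
In Section \ref{S:context}, we describe the system $\BIM$ and the principle $\BI$ of Bar Induction, with its restrictions $\Dl\BI$, $\Sg\BI$ and $\Co\BI$.

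In Section \ref{S:baire}, we introduce $\Bai(\R)$ and $\Can$ and derive them from $\BI$.

In Section \ref{S:cases}, we introduce $\OIC$, \emph{Open Induction by Cases}, and derive it from $\Sg\BI$.

In Section \ref{S:reversal}, we prove the converses. We obtain our main result: in $\BIM$, the schemes $\BI$, $\Bai(\R)$ and $\Can$ are equivalent, and their restrictions to enumerable sets are equivalent to $\OIC$.

In Section \ref{S:pi11}, we replace $\R$ by $\omega^\omega$. We prove $\BIM+\MP\vdash\Co\BI\leftrightarrow\Sg\Bai(\omega^\omega)$, and the classical equivalence with $\SDC$.

In Section \ref{S:top}, we characterize the first-countable regular spaces over which $\BI$ is valid.

In Section \ref{S:nogo}, we prove the independence theorem. In particular, $\OI$ does not imply $\OIC$.

Section \ref{S:notation} explains the notation.

\section{The formal context}\label{S:context}

\subsection{The system}
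$\BIM$, see \cite[Section 2]{V}, is intuitionistic arithmetic with variables for numbers and for functions from $\omega$ to $\omega$. The functions are closed under composition, primitive recursion and unbounded search, and induction holds for all formulas. A \emph{subset of $\omega$} is given by a formula with parameters, so a statement about all subsets is a scheme. Additional unary predicate symbols may be present; they are then allowed in all schemes.

\begin{definition}
$B\subseteq\omega$ is a \emph{bar} if $\forall\alpha\exists n[\overline\alpha n\in B]$. It is \emph{monotone} if $\forall s\forall n[s\in B\rightarrow s\ast\langle n\rangle\in B]$, and \emph{inductive} if $\forall s[\forall n[s\ast\langle n\rangle\in B]\rightarrow s\in B]$.

\smallskip
$\BI$: \emph{Every monotone and inductive bar contains $\nil$.}

\smallskip
$\Dl\BI$, $\Sg\BI$ and $\Co\BI$ are the restrictions of $\BI$ to decidable, enumerable and co-analytic sets $B$.
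\end{definition}

\begin{definition}
A \emph{basic set} of $\R$ is an open interval with rational endpoints. A basic set of $\omega^\omega$ is a cylinder $[s]$. An \emph{open} set is the union of the basic sets whose codes belong to a given $A\subseteq\omega$. We call these the \emph{listed} basic sets. The set is \emph{enumerably open} if $A$ is enumerable. A sequence of enumerably open sets is always given by a single function.

$\cH\subseteq\R$ is \emph{progressive at} $x$ if $[0,x)\subseteq\cH\rightarrow x\in\cH$.

\smallskip
$\OI$: \emph{An enumerably open set that is progressive at every point of $[0,1]$ includes $[0,1]$.}
\end{definition}

By \cite[Section 4]{V}, $\Sg\BI$ implies $\OI$, and $\OI$ implies the Heine-Borel Theorem $\mathbf{HB}$: if a closed segment with rational endpoints is included in an enumerably open set, then finitely many listed intervals cover it. By \cite[Section 12]{V}, $\OI$ implies $\Sg\BI$ in the presence of Markov's Principle
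\[\MP:\quad\forall\alpha[\neg\neg\exists n[\alpha(n)\ne0]\rightarrow\exists n[\alpha(n)\neq0]].\]

\subsection{Unfolding a relation}

\begin{lemma}\label{L:unfold}
$\BIM$ proves the following. Let $S\subseteq\omega$ and the relation $b\in R(n,a)$ be enumerable, and let $a_0\in S$. Suppose that $R(n,a)$ is an inhabited subset of $S$ for all $n$ and all $a\in S$. Then there is $\tau$ such that $\tau(\nil)=a_0$ and, for every $s$,
\[\{\tau(s\ast\langle m\rangle)\mid m\in\omega\}=R(|s|,\tau(s)).\]
\end{lemma}

\begin{proof}
We define $\tau(s)$ by recursion, together with a witness for $\tau(s)\in S$. If $m$ codes a number $b$ with witnesses for $b\in R(|s|,\tau(s))$ and $b\in S$, we use these data at $s\ast\langle m\rangle$. Otherwise we use the least number that does code such data. Unbounded search is applicable, since being a witness is decidable.
\end{proof}

\section{The theorems of Baire and Cantor}\label{S:baire}

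\subsection{The statements}
As in Open Induction, a closed set is presented by its open complement.

\begin{definition}
Let $\mathcal X$ be $\R$ or $\omega^\omega$. A set is \emph{dense} if every basic set contains one of its points.

\smallskip
$\Bai(\mathcal X)$: \emph{Let $\cV_0,\cV_1,\dots$ be a sequence of dense enumerably open sets, and let $\cH$ be an open set such that}
\begin{enumerate}[\upshape(a)]
\item $\bigcap_n\cV_n\subseteq\cH$, \emph{and}
\item \emph{for every $n$ and every basic set $I$, if $I\cap\cV_n\subseteq\cH$, then $I\subseteq\cH$.}
\end{enumerate}
\emph{Then $\cH=\mathcal X$.}
\end{definition}

Classically, (b) says that $\cV_n$ is dense in the closed set $F=\mathcal X\setminus\cH$, and the principle says that a non-empty $F$ then meets $\bigcap_n\cV_n$. Density in $\mathcal X$ is classically no restriction, as one may replace $\cV_n$ by $\cV_n\cup\cH$.

\begin{definition}
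$\cH\subseteq\R$ is \emph{unpunctured} if, for every real $x$ and rational $\varepsilon>0$,
\[\forall y[(y\mathrel\# x\wedge|y-x|<\varepsilon)\rightarrow y\in\cH]\;\rightarrow\; x\in\cH.\]

$\Can$: \emph{Let $x_0,x_1,\dots$ be a sequence of reals. An open and unpunctured set that contains every real apart from all the $x_n$ is equal to $\R$.}

\smallskip
$\Can_\Q$ is the special case in which the $x_n$ enumerate the rationals. We write $\Sg\Bai(\mathcal X)$, $\Sg\Can$ and $\Sg\Can_\Q$ for the restrictions to enumerably open sets $\cH$.
\end{definition}

Veldman \cite{retracing} has used Brouwer's Thesis on Bars in an intuitionistic treatment of Cantor's work on countable closed sets. Note that we assume no locatedness: there need be no way to decide whether an interval is included in $\cH$.

\subsection{Their proofs}

\begin{theorem}\label{T:bibaire}
$\BIM+\BI\vdash\Bai(\R)$, and $\BIM\vdash\Sg\BI\rightarrow\Sg\Bai(\R)$.
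\end{theorem}

\begin{proof}
Let $\cV_n$ and $\cH$ be as in $\Bai(\R)$. Given $n$ and a basic interval $I$, we may search for a basic interval, at most half as long, whose closure lies in $I$ and in a listed interval of $\cV_n$. Iterating this from each $I$, we obtain a dense sequence $y_0,y_1,\dots$ of points of $\bigcap_n\cV_n$. By (a), every $y_i$ belongs to $\cH$.

Let $S$ be the set of pairs $(i,j)$ with $y_i<y_j$. We identify such a pair with the segment $[y_i,y_j]$. Put $(k,l)\in R(n,(i,j))$ if
\[y_i<y_k<y_l<y_j,\qquad y_l-y_k<2^{-n},\]
and some listed interval of $\cV_n$ contains $y_k$ and $y_l$. Both $S$ and $R$ are enumerable. Every point of $(y_i,y_j)\cap\cV_n$ lies in a member of $R(n,(i,j))$. In particular, this set is inhabited. Take any segment $a_0\in S$, take $\tau$ from Lemma \ref{L:unfold}, and define
\[B:=\{s\mid\text{the segment }\tau(s)\text{ is included in }\cH\}.\]
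Clearly, $B$ is monotone.

$B$ is a bar. For any $\alpha$, the segments $\tau(\overline\alpha n)$ shrink to a point of $\bigcap_n\cV_n$. This point lies in $\cH$, and so does a sufficiently short segment around it.

$B$ is inductive. Let $\tau(s)=[y_i,y_j]$ and $n=|s|$, and assume $\forall m[s\ast\langle m\rangle\in B]$. Then $(y_i,y_j)\cap\cV_n\subseteq\cH$. Applying (b) to the basic intervals inside $(y_i,y_j)$, we get $(y_i,y_j)\subseteq\cH$. Now choose listed intervals of $\cH$ around $y_i$ and $y_j$. A point of $[y_i,y_j]$ lies in one of these two or in $(y_i,y_j)$. So $s\in B$.

By $\BI$, $a_0$ is included in $\cH$. As every real lies in some segment from $S$, $\cH=\R$.

For the second statement, assume $\Sg\BI$, and therefore $\mathbf{HB}$. Let $\cH$ be enumerably open. If $[y_i,y_j]\subseteq\cH$, then also $[p,q]\subseteq\cH$ for some rationals $p<y_i$ and $q>y_j$. So $[y_i,y_j]\subseteq\cH$ holds if and only if finitely many listed intervals cover some such $[p,q]$. Hence $B$ is enumerable, and $\Sg\BI$ suffices.
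\end{proof}

\begin{theorem}\label{T:bairecantor}
$\BIM+\Bai(\R)\vdash\Can$, and $\BIM\vdash\Sg\Bai(\R)\rightarrow\Sg\Can$.
\end{theorem}

\begin{proof}
Let $x_n$ and $\cH$ be as in $\Can$. The sets $\cV_n:=\{y\mid y\mathrel\# x_n\}$ form a sequence of dense enumerably open sets, and (a) holds.

For (b), assume $I\cap\cV_n\subseteq\cH$ and $z\in I$. Choose $\varepsilon$ with $(z-2\varepsilon,z+2\varepsilon)\subseteq I$. Either $z\mathrel\# x_n$, and then $z\in\cH$, or $|z-x_n|<\varepsilon$. In the second case, the punctured $\varepsilon$-neighbourhood of $x_n$ lies in $I\cap\cV_n$, so $x_n\in\cH$. Take a listed interval of $\cH$ around $x_n$. Either $z$ lies in it or $z\mathrel\# x_n$, and in both cases $z\in\cH$.
\end{proof}

\section{Open Induction by Cases}\label{S:cases}

\begin{definition}
\emph{Open Induction by Cases} is the following statement.

\smallskip
$\OIC$: \emph{An enumerably open set that is progressive at every rational point of $[0,1]$, and at every irrational point of $[0,1]$, includes $[0,1]$.}
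\end{definition}

$\OIC$ implies $\OI$, and a classical reader will see no difference between them. The following proof refines Coquand's derivation of $\OI$, see \cite{coquand} and \cite[Section 4]{V}. We arrange that the bar condition is tested at irrational points only, and inductivity at rational points only.

\begin{theorem}\label{T:bioic}
$\BIM\vdash\Sg\BI\rightarrow\OIC$.
\end{theorem}

\begin{proof}
Let $\cH$ be as in $\OIC$. Call a real $x$ \emph{reached} if, for some rational $q>x$, finitely many listed intervals cover $[0,q]$. Negative reals are reached, as $[0,q]$ is empty for $q<0$. The reached reals form an enumerably open, downward closed set. We first observe:
\begin{quote}
$(\ast)$ If $x\in[0,1]$ is rational or irrational and every real below $x$ is reached, then $x$ is reached.
\end{quote}
Indeed, $[0,x)\subseteq\cH$, so $x$ lies in a listed interval $(p,p')$. Add this interval to a finite cover showing that $p$ is reached.

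Let $r_0,r_1,\dots$ enumerate $\Q$, and let $Y:=(\Q+\sqrt2)\cap(0,1)$. The order on $Y\cup\Q$ is decidable. Let $S$ be the set of segments $[y,y']$ with $y<y'$ in $Y$ and $y$ reached. Let $R(n,[y,y'])$ consist of the members of $S$ that are included in $[y,y']$, are shorter than $2^{-n}$, and do not contain $r_n$. This set is inhabited, as it contains all sufficiently short segments with left endpoint $y$. Take any $a_0\in S$, take $\tau$ from Lemma \ref{L:unfold}, and define
\[B:=\{s\mid\text{the right endpoint of }\tau(s)\text{ is reached}\}.\]
$B$ is enumerable and monotone.

$B$ is a bar. For any $\alpha$, the segments $\tau(\overline\alpha n)$ shrink to an irrational $x\in[0,1]$. Every real below $x$ is below one of their left endpoints, and so is reached. By $(\ast)$, $x$ is reached, and then so is one of the right endpoints.

$B$ is inductive. Let $\tau(s)=[y,y']$ and $n=|s|$, and assume $\forall m[s\ast\langle m\rangle\in B]$. Then every member of $R(n,[y,y'])$ has a reached right endpoint. Dividing a segment into short pieces with endpoints in $Y$ and using induction, we find:
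\begin{quote}
$(\ast\ast)$ If $z<z'$ belong to $Y\cap[y,y']$, $z$ is reached and $r_n\notin[z,z']$, then $z'$ is reached.
\end{quote}
If $r_n\notin[y,y']$, this shows that $y'$ is reached. Otherwise $y<r_n<y'$. By $(\ast\ast)$, all points of $Y\cap[y,r_n)$ are reached, so $r_n$ is reached by $(\ast)$. Then some point of $Y\cap(r_n,y')$ is reached, and $(\ast\ast)$ shows that $y'$ is reached. So $s\in B$.

By $\Sg\BI$, every $a_0\in S$ has a reached right endpoint. By $(\ast)$, $0$ is reached, and so is some point of $Y$. Therefore all points of $Y$ are reached. By $(\ast)$ again, $1$ is reached, and $[0,1]\subseteq\cH$.
\end{proof}

\section{From a bar to an open set}\label{S:reversal}

\subsection{The construction}
One construction gives all the converses. We represent finite sequences by dyadic rationals, in such a way that infinitely many copies of each $s\ast\langle j\rangle$ approach a copy of $s$ from the left. The repetition is what makes the argument constructive. We cannot tell where an arbitrary real lies, but it is apart from one of any two copies.

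\begin{lemma}\label{L:main}
$\BIM$ proves the following. For every monotone and inductive bar $B$ there is an open set $\cH\subseteq\R$ such that
\begin{enumerate}[\upshape(i)]
\item $\cH$ contains every real that is apart from all dyadic rationals,
\item $\cH$ is unpunctured,
\item $\cH$ is progressive at every rational point of $[0,1]$, and
\item if $1\in\cH$, then $\nil\in B$.
\end{enumerate}
If $B$ is enumerable, then $\cH$ is enumerably open.
\end{lemma}

\begin{proof}
A finite binary sequence can be written in exactly one way as
\[u=1^{m_0}0\,1^{m_1}0\cdots1^{m_{r-1}}0\,1^k.\]
Its \emph{label} is $\lambda(u):=\langle K(m_0),\dots,K(m_{r-1})\rangle$. Here $K$ is the first projection of the pairing function, which takes every value infinitely often. Call $u$ \emph{dead} if some $m_i$ is $0$, and \emph{good} if $u$ is dead or $\lambda(u)\in B$. As $B$ is monotone, extensions of good sequences are good.

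A \emph{segment of level $n$} is a set $[i2^{-n},(i+1)2^{-n}]$ with $i\in\mathbb Z$. Those included in $[0,1]$ are indexed in the usual way as $I_u$, for binary $u$ of length $n$. Let $c_u$ be the right endpoint of $I_u$. A segment is \emph{good} if it is not included in $[0,1]$, or is $I_u$ for a good $u$. Both halves of a good segment are good.

Define $\cH$ by listing $\bigl((i-1)2^{-n},(i+1)2^{-n}\bigr)$ whenever both segments of level $n$ with endpoint $i2^{-n}$ are good. The list is enumerable if $B$ is. It contains the interior of each good segment.

\smallskip
\emph{Claim 1. $u$ is good if and only if $c_u\in\cH$.}

Let $u$ be good, and consider the two segments of level $|u|+2$ with endpoint $c_u$. The left one is $I_{u11}$, which is good. The right one is not included in $[0,1]$, or has the form $I_{v00}$, and $v00$ is dead. So $c_u\in\cH$.

Conversely, let $c_u$ lie in a listed interval. For large $j$, the segment $I_{u1^j}$ is included in one of the two good segments that make up this interval. So $u1^j$ is good. But $u$ and $u1^j$ have the same numbers $m_i$, so $u$ is good.

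\smallskip
For $u$ as displayed above, write $u=v1^k$. A \emph{$j$-child} of $u$ is a sequence $w=v1^m0$ with $m>k$ and $K(m)=j$. There are infinitely many $j$-children, and their points $c_w$ are distinct rationals in $I_u$, strictly below $c_u$. A $j$-child has the label $\lambda(u)\ast\langle j\rangle$, and it is dead only if $u$ is dead.

\smallskip
\emph{Claim 2. If, for every $j$, some $j$-child $w$ of $u$ satisfies $c_w\in\cH$, then $u$ is good.}

We can decide whether $u$ is dead. If it is not, Claim 1 gives $\lambda(u)\ast\langle j\rangle\in B$ for every $j$. As $B$ is inductive, $\lambda(u)\in B$.

\smallskip
(i) Let $x$ be apart from all dyadic rationals. If $x<0$ or $x>1$, then $x$ is interior to a good segment. Otherwise there is a binary sequence $\xi$ such that $x$ is interior to every $I_{\overline\xi n}$. As $x<c_{\overline\xi n}$ for each $n$, there are infinitely many zeros in $\xi$. Write $\xi=1^{m_0}0\,1^{m_1}0\cdots$ and put $\alpha(i):=K(m_i)$. Find $r$ with $\overline\alpha r\in B$. The initial part of $\xi$ consisting of the first $r$ blocks is good, so $x\in\cH$.

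(ii) Assume that the punctured $\varepsilon$-neighbourhood of $x$ is included in $\cH$. Choose $n$ and $i$ with $2^{1-n}<\varepsilon$ and $|x-i2^{-n}|<2^{-n}$. Both segments of level $n$ with endpoint $i2^{-n}$ lie in $(x-\varepsilon,x+\varepsilon)$. We show that they are good. Let $I_u$ be one of them, and let $j$ be given. Take two distinct $j$-children $w,w'$ of $u$. One of $c_w,c_{w'}$ is apart from $x$, and so belongs to $\cH$. By Claim 2, $u$ is good. Hence $x\in\cH$.

(iii) Non-dyadic rationals belong to $\cH$ by (i). Also $0\in\cH$, since $[-\frac12,0]$ and $[0,\frac12]$ are good. Any other rational in $[0,1]$ is some $c_u$. If $[0,c_u)\subseteq\cH$, then $u$ is good by Claim 2, and $c_u\in\cH$ by Claim 1.

(iv) We have $1=c_{\nil}$. The empty sequence is not dead, and its label is $\nil$. Apply Claim 1.
\end{proof}

\subsection{The equivalences}

\begin{theorem}\label{T:full}
The following schemes are equivalent in $\BIM$:
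\begin{enumerate}[\upshape(i)]
\item $\BI$.
\item $\Bai(\R)$.
\item $\Can$.
\item $\Can_\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{T:bibaire} and \ref{T:bairecantor} give (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii), and (iv) is a special case of (iii). For (iv) $\Rightarrow$ (i), use Lemma \ref{L:main}(i), (ii) and (iv).
\end{proof}

\begin{theorem}\label{T:enum}
The following statements are equivalent in $\BIM$:
\begin{enumerate}[\upshape(i)]
\item $\Sg\BI$.
\item $\Sg\Bai(\R)$.
\item $\Sg\Can$.
\item $\Sg\Can_\Q$.
\item $\OIC$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i)--(iv) is proved in the same way. Theorem \ref{T:bioic} gives (i) $\Rightarrow$ (v). For (v) $\Rightarrow$ (i), use Lemma \ref{L:main}(i), (iii) and (iv).
\end{proof}

\section{Baire's theorem in $\omega^\omega$}\label{S:pi11}

The second part of Theorem \ref{T:bibaire} used the compactness of closed segments. Without compactness we meet $\Co\BI$, the principle from which the Almost-Fan Theorem is derived in \cite[Section 8]{V}.

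In both reversals below, we view $\xi\in\omega^\omega$ as a sequence of \emph{rows} $\xi^i=\langle e_i\rangle\ast\gamma_i$. Row $i$ is \emph{active} if $e_i\neq0$. A cylinder restricts only finitely many rows. So the enumerably open sets
\[\mathcal A_n:=\{\xi\mid\text{some row }i\ge n\text{ is active}\}\]
are dense.

\subsection{Co-analytic bars}

\begin{theorem}\label{T:pi11}
\begin{enumerate}[\upshape(i)]
\item $\BIM\vdash\Co\BI\rightarrow\Sg\Bai(\omega^\omega)$.
\item $\BIM+\MP\vdash\Sg\Bai(\omega^\omega)\rightarrow\Co\BI$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $R(n,a)$ consist of the proper extensions $b$ of $a$ that extend the stem of a listed cylinder of $\cV_n$. Apply Lemma \ref{L:unfold} with $S=\omega$ and $a_0=\nil$. The set $B:=\{s\mid[\tau(s)]\subseteq\cH\}$ is co-analytic and monotone. It is a bar by (a). It is inductive by (b), because $[\tau(s)]\cap\cV_{|s|}=\bigcup_m[\tau(s\ast\langle m\rangle)]$. So $\nil\in B$, that is, $\cH=\omega^\omega$.

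(ii) Let $B=\{s\mid\forall\gamma\exists k[\beta(s,\overline\gamma k)\neq0]\}$ be a monotone and inductive bar. Given $\xi$, put $s_0:=\nil$. Put $s_{i+1}:=s_i\ast\langle e_i-1\rangle$ if row $i$ is active, and $s_{i+1}:=s_i$ if it is not. Define the enumerably open set
\[\cH:=\{\xi\mid\exists i\exists k[\beta(s_i,\overline{\gamma_i}k)\ne0]\}.\]
We verify (a) and (b) for the sets $\mathcal A_n$.

If $\xi\in\bigcap_n\mathcal A_n$, the $s_i$ run through all initial parts of an infinite sequence. So some $s_i$ is in $B$, and $\xi\in\cH$.

Assume $I\cap\mathcal A_n\subseteq\cH$ and $\xi\in I$. By $\MP$, it suffices to refute $\xi\notin\cH$, so assume this. Choose $N\ge n$ such that $I$ restricts no row from $N$ on. Given $j$ and $\gamma$, change $\xi$ by making $e_N$ equal to $j+1$ and every later row equal to $\langle0\rangle\ast\gamma$. The new point lies in $I\cap\mathcal A_n$, hence in $\cH$. The pairs $(s_i,\gamma_i)$ with $i\le N$ have not changed, and all later pairs are $(s_N\ast\langle j\rangle,\gamma)$. As $\xi\notin\cH$, we get $\exists k[\beta(s_N\ast\langle j\rangle,\overline\gamma k)\ne0]$. Thus $\forall j[s_N\ast\langle j\rangle\in B]$, and $s_N\in B$. But then $\xi\in\cH$, a contradiction.

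So $\cH=\omega^\omega$. Considering the points all of whose rows are $\langle0\rangle\ast\gamma$, for arbitrary $\gamma$, we find $\nil\in B$.
\end{proof}

We do not know whether $\MP$ can be removed from (ii).

\subsection{A classical counterpart}
In this subsection the logic is classical, and the systems and codings are those of \cite{simpson}. Closed sets are complements of enumerably open sets. Baire's theorem for a whole complete separable metric space is provable in $\mathsf{RCA}_0$, see \cite[Theorem II.5.8]{simpson} and also \cite{BS}. For closed subsets it is much stronger. We say that $\cV$ is \emph{dense in} $F$ if every basic ball that meets $F$ meets $F\cap\cV$.

\begin{theorem}\label{T:classical}
The following are equivalent in $\mathsf{RCA}_0$. In {\upshape(ii)} and {\upshape(iii)}, $F$ ranges over the non-empty closed subsets of complete separable metric spaces.
\begin{enumerate}[\upshape(i)]
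\item $\SDC$.
\item Baire's theorem: if open sets $\cV_0,\cV_1,\dots$ are dense in $F$, then $F$ meets $\bigcap_n\cV_n$.
\item Osgood's theorem: if a sequence of continuous real functions on the space is bounded at each point of $F$, then it is uniformly bounded on $F\cap I$ for some basic ball $I$ that meets $F$.
\item $\Sg\Bai(\omega^\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Start with $x_0\in F$ and $\rho_0=1$. Choose $x_{n+1}\in F$ and a positive rational $\rho_{n+1}\le\rho_n/2$ such that $d(x_n,x_{n+1})+\rho_{n+1}<\rho_n$ and the closed ball with centre $x_{n+1}$ and radius $\rho_{n+1}$ is formally included in a listed ball of $\cV_n$. These conditions are arithmetical, so $\SDC$ provides the sequence. Its limit lies in $F\cap\bigcap_n\cV_n$.

(ii) $\Rightarrow$ (iii). If there is no such $I$, the open sets $\{x\mid\exists i[|f_i(x)|>n]\}$ are dense in $F$.

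(ii) $\Rightarrow$ (iv). Apply (ii) to the complement of $\cH$, if it is not empty.

(iii) or (iv) $\Rightarrow$ (i). We first prove dependent choice for $\Pi^0_1$ formulas $\varphi$. Assume $\forall n\forall\alpha\exists\beta\,\varphi(n,\alpha,\beta)$, and let $\alpha$ be given. Write $n_i$ for the number of active rows before row $i$. Let $F$ consist of the $\xi$ such that $\gamma_0=\alpha$ and, for every $i$,
\[(e_i=0\rightarrow\gamma_{i+1}=\gamma_i)\;\wedge\;(e_i\ne0\rightarrow\varphi(n_i,\gamma_i,\gamma_{i+1})).\]
This is a $\Pi^0_1$ condition, so $F$ is closed. It contains the point all of whose rows are $\langle0\rangle\ast\alpha$.

Given $\xi\in F$ and $N$, choose $\beta$ with $\varphi(n_N,\gamma_N,\beta)$. Make $e_N$ equal to $1$ and every later row equal to $\langle0\rangle\ast\beta$. The new point is again in $F$. Hence each $\mathcal A_n$ is dense in $F$. For the same reason, the functions $f_i(\xi):=i\cdot\min(e_i,1)$ are not uniformly bounded on $F\cap I$ for any $I$ that meets $F$. So each of (iii) and (iv) gives a point of $F$ with infinitely many active rows $i_0<i_1<\cdots$. For $\alpha_n:=\gamma_{i_n}$, we have $\alpha_0=\alpha$ and $\forall n\,\varphi(n,\alpha_n,\alpha_{n+1})$.

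Given $g$, apply this to the formula $\forall p[g(p)=n\rightarrow g(\beta(0))=n]$. The range of $g$ is then $\{n\mid g(\alpha_{n+1}(0))=n\}$, so $\mathsf{ACA}_0$ holds \cite[Lemma III.1.3]{simpson}. Now every $\Sigma^1_1$ formula has the form $\exists\delta\,\varphi$ with $\varphi$ in $\Pi^0_1$ \cite[Lemma V.1.4]{simpson}. We obtain $\Sigma^1_1$ dependent choice by letting each chosen function code the next choice, its witness $\delta$, and the list of the earlier choices.
\end{proof}

The idea of extracting dependent choices from Baire's theorem is due, in set theory, to Blair \cite{blair}. Theorem \ref{T:classical} places the theorems of Baire and Osgood among the theorems of hyperarithmetic analysis in the sense of Montalb\'an \cite{montalban}.

\section{Bar Induction in topological models}\label{S:top}

In this section and the next, we reason classically, in $\mathsf{ZFC}$, about models.

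\subsection{Forcing}\label{SS:forcing}
We use the standard forcing over a site, see \cite[Chapters 14 and 15]{TvD}. Our sites consist of topological spaces, the \emph{stages}, and continuous maps, the \emph{arrows}. Open subspaces of stages are stages, their inclusions are arrows, and open covers are covers.

At a stage $V$, a number parameter is a natural number, a function parameter is a continuous map $V\to\omega^\omega$, and a predicate parameter $P$ is a sequence of open subsets $P(k)$ of $V$. Parameters are pulled back along arrows, and we suppress this in the notation. Numerical terms have locally constant values.

\begin{itemize}
\item $V$ forces an atomic formula if it holds at every point of $V$, and $V\Vdash\bot$ if $V=\emptyset$.
\item $V$ forces $\varphi\wedge\psi$ if it forces both, and $\forall n\,\varphi$ if it forces every instance.
\item $V$ forces a disjunction or an existential formula if there is a cover of $V$ each member of which forces a disjunct or an instance.
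\item $V\Vdash\varphi\rightarrow\psi$ if, for every arrow $V'\to V$, $V'\Vdash\varphi$ implies $V'\Vdash\psi$.
\item $V\Vdash\forall\alpha\,\varphi$ if $V'\Vdash\varphi(\alpha)$ for every arrow $V'\to V$ and every $\alpha$ at $V'$.
\end{itemize}

Forcing persists along arrows, and a formula forced on a cover of $V$ is forced at $V$. So there is a largest open subset $[\varphi]$ of $V$ that forces $\varphi$. Intuitionistic logic is sound. The axioms of $\BIM$ are forced: induction by induction in the metatheory, and the closure conditions because the operations, performed pointwise, preserve continuity.

The \emph{topological model over $X$} has the open subsets of $X$ as stages, the inclusions as arrows, and the open covers as covers. We call $\BI$ \emph{valid over $X$} if every stage forces $\BI$ for every predicate parameter.

\subsection{The characterization}
Fourman and Hyland \cite{FH} showed that the Fan Theorem is valid over every space, and that Bar Induction is valid over complete metric spaces but not over all spaces. We start, as they do, by spelling out the forcing conditions.

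\begin{definition}
An \emph{obstruction} on a space $V$ is a family of closed sets $F_s\subseteq V$ such that $F_{\nil}\ne\emptyset$ and, for all $s$ and $\alpha$,
\[F_s=\cl_V\bigcup_nF_{s\ast\langle n\rangle},\qquad\bigcap_nF_{\overline\alpha n}=\emptyset.\]
\end{definition}

\begin{lemma}\label{L:obstruction}
$\BI$ is valid over $X$ if and only if no open subset of $X$ carries an obstruction.
\end{lemma}

\begin{proof}
Given $P$ at $V$, put $F_s:=V\setminus P(s)$. Then $V$ forces $P$ to be monotone and inductive exactly when each $P(s)$ is the interior of $\bigcap_nP(s\ast\langle n\rangle)$. This is the first equation. If $V$ forces $P$ to be a bar, the constant functions $\alpha$ give the second equation. The converse holds because $\overline\alpha n$ is locally constant for every continuous $\alpha$. Finally, $V\Vdash P(\nil)$ means $F_{\nil}=\emptyset$.
\end{proof}

\begin{theorem}\label{T:top}
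For a first-countable regular Hausdorff space $X$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\BI$ is valid over $X$.
\item Every non-empty countable closed subset of $X$ has an isolated point.
\item Every closed subspace of $X$ is a Baire space.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) is Hurewicz's theorem, extended to these spaces by Debs \cite{debs}.

(i) $\Rightarrow$ (ii). Let $D=\{d_0,d_1,\dots\}$ be closed and without isolated points. Being countable and regular, $D$ has a base of clopen sets. Put $F_{\nil}:=D$. Given a clopen $F_s\subseteq D$, write $F_s\setminus\{d_{|s|}\}$ as the union of countably many clopen subsets $F_{s\ast\langle n\rangle}$ of $D$, possibly empty. This union is dense in $F_s$. So the sets $F_s$ form an obstruction on $X$.

(ii) $\Rightarrow$ (i). Let $(F_s)$ be an obstruction on an open set $V$. To each finite sequence $\sigma$ we assign a sequence $s_\sigma$ of the same length, an open set $W_\sigma$, and a point $x_\sigma\in F_{s_\sigma}\cap W_\sigma$.

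Begin with any $x_{\nil}\in F_{\nil}$ and a neighbourhood $W_{\nil}$ whose closure lies in $V$. Given the data for $\sigma$, let $W_{\sigma\ast\langle0\rangle}\supseteq W_{\sigma\ast\langle1\rangle}\supseteq\cdots$ be a base of open neighbourhoods of $x_\sigma$ inside $W_\sigma$. Each $W_{\sigma\ast\langle k\rangle}$ meets some $F_{s_\sigma\ast\langle n\rangle}$. Put $s_{\sigma\ast\langle k\rangle}:=s_\sigma\ast\langle n\rangle$ and choose $x_{\sigma\ast\langle k\rangle}$ in the intersection.

Let $D_\sigma:=\{x_\tau\mid\sigma\sqsubseteq\tau\}$ and $D:=D_{\nil}$. Then $D_\sigma\subseteq W_\sigma$ and $\cl_XD_\sigma\subseteq F_{s_\sigma}$. Consequently,
\[(\dagger)\qquad\bigcap_n\cl_XD_{\overline\beta n}=\emptyset\quad\text{for every }\beta.\]

$D$ is closed. Suppose $y\in\cl_XD_\sigma$ and $y\notin D$. As $y\ne x_\sigma$, there is $l$ with $y\notin\cl_XW_{\sigma\ast\langle l\rangle}$. Since
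\[D_\sigma\subseteq W_{\sigma\ast\langle l\rangle}\cup\bigcup_{k<l}D_{\sigma\ast\langle k\rangle},\]
we have $y\in\cl_XD_{\sigma\ast\langle k\rangle}$ for some $k$. Repeating this step, a point of $\cl_XD\setminus D$ would contradict $(\dagger)$.

$D$ has no isolated point. If $x_\sigma$ were isolated, then $W_{\sigma\ast\langle k\rangle}\cap D=\{x_\sigma\}$ for some $k$. So $D_\tau=\{x_\sigma\}$ for every extension $\tau$ of $\sigma\ast\langle k\rangle$, again contradicting $(\dagger)$.

Thus $D$ refutes (ii).
\end{proof}

For example, $\BI$ is not valid over $\Q$. It is valid over every Bernstein set, although such a set is not completely metrizable.

\subsection{Why $\OIC$ is stated for enumerably open sets}
One cannot extend Theorem \ref{T:full} by the version of $\OIC$ for arbitrary open sets. Let $X=(0,1)$, with the sets $(a,1)$ as its open sets.

There are no obstructions. Suppose $(F_s)$ were one on $V$, and choose $t\in V$ below a point of $F_{\nil}$. Whenever $(t,1)$ meets $F_s$, it meets some $F_{s\ast\langle n\rangle}$. Closed sets are downward closed, so $t\in\bigcap_nF_{\overline\alpha n}$ for some $\alpha$.

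Now list each basic interval $(p,q)$ with the truth value $\{t\in X\mid t>q\}$. All function parameters are constant, and for a real $y$ we get $[y\in\cH]=\{t\in X\mid t>y\}$. If a non-empty stage $(a,1)$ forces $[0,y)\subseteq\cH$, then $a\ge y$, so it forces $y\in\cH$. Thus $\cH$ is progressive at every point of $[0,1]$, but $[1\in\cH]=\emptyset$.

\section{Covering principles do not prove Bar Induction}\label{S:nogo}

\subsection{Covering principles}

\begin{definition}
\emph{Finitary} formulas are built from numerical equations, $\bot$ and atoms $P(t)$ by $\wedge$, $\vee$, $\exists n$ and bounded $\forall n$.

\emph{Admissible} formulas are built from finitary ones by $\wedge$, $\vee$, $\exists n$, $\forall n$, $\forall\alpha$, and by forming implications with a finitary antecedent.

A \emph{covering principle} is a formula $\varphi\rightarrow\psi$ with $\varphi$ admissible and $\psi$ finitary. It is \emph{true} if it holds classically for all values of its free variables and all interpretations of its predicate symbols.

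$\mathbf{Cov}$ is the set of the universal closures of all true covering principles, with arbitrary formulas substituted for the predicate symbols.
\end{definition}

For example, put $\zeta^+(n):=n+\sum_{i\le n}\zeta(i)$, so that $\zeta^+$ runs through the strictly increasing sequences. The $k$-dimensional Intuitionistic Ramsey Theorem for arbitrary relations is the covering principle
\begin{multline*}
\forall\zeta\exists s\in[\omega]^k[P(\zeta^+\circ s)]\;\wedge\;\forall\zeta\exists s\in[\omega]^k[P'(\zeta^+\circ s)]\\ \rightarrow\exists s\in[\omega]^k[P(\eta^+\circ s)\wedge P'(\eta^+\circ s)].
\end{multline*}
For a spread-law $\beta$, the statement that $P$ bars the spread is equivalent to the admissible formula $\forall\gamma\exists n[\beta(\overline\gamma n)\neq0\vee P(\overline\gamma n)]$. So $\mathbf{Cov}$ also yields the Fan Theorem for arbitrary bars, and the principles $\mathbf{AppFT}$ and $\mathbf{AlmFT}$ of \cite{V}.

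\begin{definition}
We consider the following schemes.

$\mathbf{OI}^\ast$: $\OI$ for arbitrary open sets.

$\mathbf{DC}$, \emph{Dependent Choice}: if $\forall\alpha[\psi(\alpha)\rightarrow\exists\beta[\psi(\beta)\wedge\varphi(\alpha,\beta)]]$ and $\psi(\alpha_0)$, then $\exists\gamma[\gamma^0=\alpha_0\wedge\forall n\,\varphi(\gamma^n,\gamma^{n+1})]$.

$\mathbf{BCP}$, \emph{Brouwer's Continuity Principle}:
\[\forall\alpha\exists n\,\varphi(\alpha,n)\rightarrow\forall\alpha\exists m\exists n\forall\beta[\overline\alpha m=\overline\beta m\rightarrow\varphi(\beta,n)].\]

$\mathbf{CC}$, \emph{Continuous Choice}:
\[\forall\alpha\exists\beta\,\varphi(\alpha,\beta)\rightarrow\exists\gamma\forall\alpha\exists\beta[(\gamma:\alpha\mapsto\beta)\wedge\varphi(\alpha,\beta)].\]

$\mathbf{KS}$, \emph{Kripke's Schema}: $\exists\alpha[\exists n[\alpha(n)\ne0]\leftrightarrow\varphi]$.

\smallskip
Let $\mathsf T:=\BIM+\mathbf{Cov}+\mathbf{OI}^\ast+\mathbf{DC}$.
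\end{definition}

$\mathbf{CC}$ implies $\mathbf{BCP}$ and is well known to contradict $\mathbf{KS}$. We therefore consider two extensions of $\mathsf T$. Recall from \cite{V} that $D_\delta$ is \emph{finite} if $\exists m\forall j\ge m[\delta(j)=0]$, and \emph{almost-finite} if $\forall\zeta\exists n[\delta(\zeta^+(n))=0]$.

\begin{theorem}\label{T:nogo}
Each of the theories $\mathsf T+\mathbf{CC}$ and $\mathsf T+\mathbf{BCP}+\mathbf{KS}$ is consistent with the statement that some decidable subset of $\omega$ is almost-finite and not finite. Each is therefore consistent with the negation of $\Dl\BI$.
\end{theorem}

The proof takes up the next three subsections.

\subsection{Two sites}
The stages of $\mathbb C_1$ are the open subsets of the spaces $\Q\times(\omega^\omega)^k$, $k\ge0$. The arrows are the continuous maps that commute with the projections to $\Q$. The covers are the open covers.

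The stages of $\mathbb C_2$ are the zero-dimensional separable metrizable spaces. The arrows are the continuous open maps. The covers are the jointly surjective families of arrows. They are stable under pullback, because the fibre product of two arrows is a stage and its projections are open.

The first site is a variant over $\Q$ of the sites for continuous choice of Fourman \cite{fourman} and van der Hoeven and Moerdijk \cite{HM}. The second is in the spirit of Krol's model \cite{krol} for continuity with Kripke's Schema. What matters for us is that, in both sites, \emph{$\Q$ is a stage and every arrow into $\Q$ is an open map}.

In $\mathbb C_2$, every arrow covers its image, which is open. So in both sites a formula $\varphi\vee\psi$ or $\exists n\,\varphi$ is forced at $V$ exactly when each point has an open neighbourhood that forces a disjunct or an instance.

\begin{lemma}\label{L:T}
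In both sites, every stage forces $\mathsf T$.
\end{lemma}

\begin{proof}
\emph{$\mathbf{Cov}$.} Fix a stage $V$ and $v\in V$. Suppose that, for each predicate symbol $P$, a formula $\chi_P(k)$ with parameters at $V$ is substituted. Call a formula \emph{true at $v$} if it holds classically when its function parameters are evaluated at $v$ and $P$ is read as $\{k\mid v\in[\chi_P(k)]\}$. Then:
\begin{enumerate}[\upshape(1)]
\item A finitary formula is true at $v$ if and only if some neighbourhood of $v$ forces it.
\item An admissible formula forced by a neighbourhood of $v$ is true at $v$.
\end{enumerate}
Both are proved by induction. For (1), use that terms are locally constant and that finitely many neighbourhoods may be intersected. For (2), the case of an implication follows from (1). In the case of $\forall\alpha$, instantiate with the constant maps. The other cases are immediate.

Let $\varphi\rightarrow\psi$ be a true covering principle, and let $V\Vdash\varphi$, for any stage and parameters. By (2), $\varphi$ is true at every point, and then so is $\psi$. By (1), $V\Vdash\psi$.

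\smallskip
\emph{$\mathbf{OI}^\ast$.} Let $V$ force that the open set $\cH$ is progressive at every point of $[0,1]$, and let $v\in V$. Let $L$ be the set of the rationals $q\ge0$ such that some neighbourhood of $v$ forces $[0,q]\subseteq\cH$. It contains $0$ and is downward closed. Put $\ell:=\min(1,\sup L)$.

Choose $0=q_0\le q_1\le\cdots\le\ell$ in $L$ with $\ell-q_n\le2^{-n}$. Choose clopen neighbourhoods $V=W_0\supseteq W_1\supseteq\cdots$ of $v$ such that $W_n\Vdash[0,q_n]\subseteq\cH$. Define
\[x_n(w):=\max\{q_i\mid i\le n,\ w\in W_i\}.\]
Each $x_n$ is locally constant, so the sequence $(x_n)$ is a function parameter at $V$. The stage $V$ forces that it is non-decreasing and lies in $[0,1]$, that $x_{n+k}-x_n\le2^{-n}$, and that $[0,x_n]\subseteq\cH$, for all $n,k$.

Reasoning in $\BIM$ from these facts, the limit $x$ satisfies $[0,x)\subseteq\cH$, and so $x\in\cH$. Hence there are $n$ and a rational $q>x_n+2^{-n}$ with $[0,q]\subseteq\cH$. This conclusion is forced. Evaluating at $v$, we find $q\in L$ with $q>q_n+2^{-n}\ge\ell$. So $\ell=1$ and $1\in L$. As $v$ was arbitrary, $V\Vdash[0,1]\subseteq\cH$.

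\smallskip
\emph{$\mathbf{DC}$.} Let $V$ force the hypotheses.

In $\mathbb C_1$, every open cover has a disjoint open refinement. So a forced formula $\exists\beta\,\chi$ has a witness defined on all of $V$. Choose $\alpha_1,\alpha_2,\dots$ successively, with $V\Vdash\psi(\alpha_{n+1})\wedge\varphi(\alpha_n,\alpha_{n+1})$, and put $\gamma^n:=\alpha_n$.

In $\mathbb C_2$, every cover has a countable subcover, and we may form its disjoint sum. So we find surjective arrows $V=V_0\leftarrow V_1\leftarrow\cdots$ and $\alpha_n$ at $V_n$ with $V_{n+1}\Vdash\psi(\alpha_{n+1})\wedge\varphi(\alpha_n,\alpha_{n+1})$. The inverse limit is a stage, and its projections are surjective. They are also open: the preimage of an open $W\subseteq V_m$ projects, for $n\le m$, onto the image of $W$ in $V_n$. So the inverse limit covers $V$, and there we put $\gamma^n:=\alpha_n$.
\end{proof}

\subsection{Continuity}

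\begin{lemma}\label{L:CC}
Every stage of $\mathbb C_1$ forces $\mathbf{CC}$.
\end{lemma}

\begin{proof}
Let $V\Vdash\forall\alpha\exists\beta\,\varphi$. Pass to the stage $V\times\omega^\omega$ and take for $\alpha$ the second projection $\pi$. As above, there is a continuous $b:V\times\omega^\omega\to\omega^\omega$ such that $V\times\omega^\omega\Vdash\varphi(\pi,b)$.

For each $i$, cover $V\times\omega^\omega$ by clopen boxes $W_{ij}\times[t_{ij}]$, $j\in\omega$, on which the $i$-th coordinate of $b$ has a constant value $m_{ij}$. Put $\gamma(v)(\langle i\rangle\ast t):=m_{ij}+1$ if there is $j<|t|$ with $v\in W_{ij}$ and $t_{ij}\sqsubseteq t$. All such $j$ give the same value. Let the other values of $\gamma(v)$ be $0$. Then $\gamma$ is continuous, and $\gamma(v):a\mapsto b(v,a)$ for all $v$ and $a$.

Given an arrow $f:V'\to V$ and $\alpha$ at $V'$, the map $(f,\alpha):V'\to V\times\omega^\omega$ is an arrow. So $V'\Vdash\varphi(\alpha,\beta)$ for $\beta:=b\circ(f,\alpha)$. Also $V'\Vdash\gamma:\alpha\mapsto\beta$, by (1) in the proof of Lemma \ref{L:T}.
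\end{proof}

\begin{lemma}\label{L:KS}
Every stage of $\mathbb C_2$ forces $\mathbf{KS}$ and $\mathbf{BCP}$.
\end{lemma}

\begin{proof}
\emph{$\mathbf{KS}$.} Write $[\varphi]\subseteq V$ as a union of clopen sets $W_n$. Let $\alpha(v)(n)$ be $1$ if $v\in W_n$, and $0$ otherwise. For an arrow $V'\to V$, each of the formulas $\varphi$ and $\exists n[\alpha(n)\ne0]$ is forced at $V'$ exactly when the image of the arrow is included in $[\varphi]$.

\smallskip
\emph{$\mathbf{BCP}$.} Let $V\Vdash\forall\alpha\exists n\,\varphi$, let $\alpha$ be a parameter at $V$, and let $v\in V$. Suppose that there are no $m,n$ for which a neighbourhood of $v$ forces $\forall\beta[\overline\alpha m=\overline\beta m\rightarrow\varphi(\beta,n)]$.

Choose a decreasing clopen base $(W_j)$ at $v$ such that $\overline\alpha j$ is constant on $W_j$. For each $j$ there are an arrow $f_j:V_j\to W_j$ and $\beta_j$ at $V_j$ such that $\overline{\beta_j}j$ is constantly $\overline{\alpha(v)}j$ and
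\[V_j\nVdash\varphi(\beta_j,K(j)).\]

Let $Z$ be the disjoint union of $V$ and all the $V_j$, and let $f:Z\to V$ be the union of the identity and the $f_j$. As a base for $Z$, take the clopen subsets of the $V_j$ and the sets
\[f^{-1}(W)\setminus\bigcup_{j<l}V_j\qquad(W\subseteq V\text{ clopen},\ l\in\omega).\]
These sets are clopen, and $Z$ is Hausdorff and second countable. So $Z$ is a stage, and the inclusions $V_j\to Z$ are arrows. The map $f$ is continuous. It is open, since each $f_j$ is open and the displayed set has image $W$.

Let $\beta:Z\to\omega^\omega$ be the union of $\alpha$ and the $\beta_j$. It is continuous at $v$, because $\overline\beta l$ is constant on $f^{-1}(W_l)\setminus\bigcup_{j<l}V_j$. Every other point of $V$ has a neighbourhood that misses all the $V_j$. So $\beta$ is continuous.

Now $Z\Vdash\exists n\,\varphi(\beta,n)$. Hence, for some $n$, a neighbourhood of $v$ in $Z$ forces $\varphi(\beta,n)$. This neighbourhood includes $V_j$ for all large $j$. Taking such a $j$ with $K(j)=n$, we have a contradiction.
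\end{proof}

\subsection{The failure of Bar Induction}

\begin{proof}[Proof of Theorem \ref{T:nogo}]
By Lemmas \ref{L:T}--\ref{L:KS}, the stage $\Q$ forces the first theory in $\mathbb C_1$ and the second one in $\mathbb C_2$.

Let $r_0,r_1,\dots$ enumerate $\Q$, and let $O_0,O_1,\dots$ enumerate the basic intervals, each infinitely often. Choose a non-empty clopen set $C_j\subseteq\Q$ inside $O_j\setminus\{r_0,\dots,r_j\}$. Define $\delta(r)(j):=1$ if $r\in C_j$, and $\delta(r)(j):=0$ otherwise.

Each rational lies in only finitely many $C_j$. So, for every arrow $V\to\Q$ and every $\zeta$ at $V$, the finitary formula $\exists n[\delta(\zeta^+(n))=0]$ is true at all points. Hence $\Q$ forces that $D_\delta$ is almost-finite.

If $V$ is not empty, its image in $\Q$ is open, and so meets infinitely many $C_j$. Thus no non-empty stage over $\Q$ forces a formula $\forall j\ge m[\delta(j)=0]$. Hence $\Q$ forces that $D_\delta$ is not finite.

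It remains to see, in $\BIM$, that such a set refutes $\Dl\BI$. The argument is a familiar one, compare \cite{BNU}. Let $B$ consist of the $s$ that are \emph{not} strictly increasing sequences of elements of $D_\delta$. Then $B$ is decidable and monotone, and $\nil\notin B$.

Given $\alpha$, define $\eta(0):=\alpha(0)$ and $\eta(n+1):=\max(\alpha(n+1),\eta(n)+1)$. Find $n$ with $\eta(n)\notin D_\delta$. Then $\overline\alpha(n+1)\in B$. So $B$ is a bar.

If $s\notin B$ and $\forall n[s\ast\langle n\rangle\in B]$, then no element of $D_\delta$ exceeds all entries of $s$, so $D_\delta$ is finite. This is excluded. As $B$ is decidable, it is inductive.
\end{proof}

\begin{corollary}
Neither $\mathsf T+\mathbf{CC}$ nor $\mathsf T+\mathbf{BCP}+\mathbf{KS}$ proves any of the statements in Theorem \ref{T:enum}. In particular,
\[\BIM+\mathbf{CC}+\mathbf{DC}+\mathbf{AlmFT}+\OI\nvdash\OIC,\]
and $\MP$ cannot be omitted from the equivalence of $\OI$ and $\Sg\BI$ in \cite[Section 12]{V}.
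\end{corollary}

\begin{proof}
Each of those statements implies $\Dl\BI$.
\end{proof}

Theorem 12.4(i) of \cite{V} says that a decidable almost-finite set is not-not-finite. It is stated there for $\BIM$, while its proof uses $\MP$. Theorem \ref{T:nogo} shows that some additional assumption is needed, and its proof shows that $\Dl\BI$ is enough.

\section{Some notations and conventions}\label{S:notation}

\subsection{Sequences}
We assume symbols for the primitive recursive operations on numbers and functions, so that primitive recursive relations are expressed by equations. $J$ is a bijective pairing function and $K(J(m,n))=m$.

Finite sequences are coded by numbers. $|s|$ is the length of $s$, $\ast$ is concatenation, and $s\sqsubseteq t$ means that $s$ is an initial part of $t$. Binary sequences are also written as words. $[\omega]^k$ is the set of strictly increasing sequences of length $k$. We put
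\[\overline\alpha n:=\langle\alpha(0),\dots,\alpha(n-1)\rangle,\qquad[s]:=\{\alpha\mid\overline\alpha|s|=s\},\qquad\alpha^n(m):=\alpha(J(n,m)).\]
The formula $\gamma:\alpha\mapsto\beta$ abbreviates
\[\forall i\exists n\bigl[\gamma(\langle i\rangle\ast\overline\alpha n)=\beta(i)+1\wedge\forall m<n[\gamma(\langle i\rangle\ast\overline\alpha m)=0]\bigr].\]

\subsection{Subsets of $\omega$}
The \emph{decidable} sets are the sets $D_\alpha:=\{n\mid\alpha(n)\ne0\}$. The \emph{enumerable} sets are the sets $\{n\mid\exists p[\alpha(p)=n+1]\}$. The \emph{co-analytic} sets are the sets $\{s\mid\forall\gamma\exists k[\beta(s,\overline\gamma k)\ne0]\}$.

The open sets of \cite{V} have decidable lists, and they coincide with our enumerably open sets. Given an enumeration, list the basic set with code $c$ if it is included in one that appears before step $c$.

\subsection{Real numbers}
$\R$ is the set of the shrinking sequences of rational segments whose lengths tend to $0$, as in \cite[Section 13]{V}. The relation $x<y$ is $\mathbf\Sigma^0_1$. We write $x\mathrel\# y$, \emph{$x$ is apart from $y$}, for $x<y\vee y<x$. A real is \emph{irrational} if it is apart from every rational.

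We use three facts that $\BIM$ proves. If $x<y$, then every $z$ satisfies $x<z\vee z<y$. A Cauchy sequence with a given modulus has a limit. One can decide whether a finite set of basic intervals covers a segment with rational endpoints.

\begin{thebibliography}{99}
\bibitem{BNU} M.~Bezem, K.~Nakata and T.~Uustalu, On streams that are finitely red, \emph{Log. Methods Comput. Sci.} 8 (2012), no.~4.
\bibitem{blair} C.E.~Blair, The Baire category theorem implies the principle of dependent choices, \emph{Bull. Acad. Polon. Sci.} 25 (1977), 933--934.
\bibitem{BS} D.K.~Brown and S.G.~Simpson, The Baire category theorem in weak subsystems of second-order arithmetic, \emph{J. Symbolic Logic} 58 (1993), 557--578.
\bibitem{coquand} T.~Coquand, A note on the open induction principle, manuscript, Chalmers University, 1997.
\bibitem{debs} G.~Debs, Espaces h\'er\'editairement de Baire, \emph{Fund. Math.} 129 (1988), 199--206.
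\bibitem{fourman} M.P.~Fourman, Continuous truth I, in: \emph{Logic Colloquium '82}, North-Holland, 1984, 161--180.
\bibitem{FG} M.P.~Fourman and R.J.~Grayson, Formal spaces, in: \emph{The L.E.J. Brouwer Centenary Symposium}, North-Holland, 1982, 107--122.
\bibitem{FH} M.P.~Fourman and J.M.E.~Hyland, Sheaf models for analysis, in: \emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979, 280--301.
\bibitem{HM} G.~van der Hoeven and I.~Moerdijk, Sheaf models for choice sequences, \emph{Ann. Pure Appl. Logic} 27 (1984), 63--107.
\bibitem{HK} W.A.~Howard and G.~Kreisel, Transfinite induction and bar induction of types zero and one, and the role of continuity in intuitionistic analysis, \emph{J. Symbolic Logic} 31 (1966), 325--358.
\bibitem{kawai} T.~Kawai, Principles of bar induction and continuity on Baire space, \emph{J. Log. Anal.} 11 (2019).
\bibitem{krol} M.D.~Krol, A topological model for intuitionistic analysis with Kripke's scheme, \emph{Z. Math. Logik Grundlag. Math.} 24 (1978), 427--436.
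\bibitem{montalban} A.~Montalb\'an, Indecomposable linear orderings and hyperarithmetic analysis, \emph{J. Math. Log.} 6 (2006), 89--120.
\bibitem{simpson} S.G.~Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.
\bibitem{TvD} A.S.~Troelstra and D.~van Dalen, \emph{Constructivism in Mathematics}, two volumes, North-Holland, 1988.
\bibitem{fan} W.~Veldman, Brouwer's Fan Theorem as an axiom and as a contrast to Kleene's Alternative, \emph{Arch. Math. Logic} 53 (2014), 621--693.
\bibitem{V} W.~Veldman, The Principle of Open Induction on $[0,1]$ and the Approximate-Fan Theorem, arXiv preprint, first version August 2014.
\bibitem{retracing} W.~Veldman, Retracing Cantor's first steps in Brouwer's company, \emph{Indag. Math.} 29 (2018), 161--201.
\end{thebibliography}

\end{document}
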